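\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Gc}{\mathcal G}

\title{A short proof of the almost sure convergence of the rescaled CUE characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chhaibi, Najnudel and Nikeghbali proved that the rescaled characteristic polynomials of a Haar-distributed virtual isometry converge almost surely to a product over a sine-kernel process. We give a short proof of their theorem. The reciprocal of the characteristic polynomial is written as the conditional expectation of a bounded variable, so that convergence follows from the backward martingale theorem. A second moment bound then identifies the limit along a random subsequence. The almost sure convergence of the eigenangles is obtained as a consequence.
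\end{abstract}

\section{Introduction}

Since the work of Keating and Snaith \cite{KS}, the characteristic polynomial
$$Z_n(X)=\det(X-U_n)$$
of a Haar-distributed matrix $U_n\in U(n)$ has served as a model for the Riemann zeta function. At the scale of their mean spacing, its zeros converge to the sine-kernel process, and one would like a limit for the polynomial itself at that scale. The appropriate normalization is
$$\xi_n(z)=\frac{Z_n(e^{2i\pi z/n})}{Z_n(1)},\qquad z\in\CC,$$
for which Chhaibi, Najnudel and Nikeghbali \cite{CNN,CNN17} obtained the following result.

\begin{thm}[Theorem 1.1 in \cite{CNN}]\label{thm:law}
For the topology of locally uniform convergence, $\xi_n$ converges in law to a random entire function $\xi_\infty$. Its zeros are real, and they form a sine-kernel process: their correlation functions are
$$\rho_r(t_1,\dots,t_r)=\det\left(\frac{\sin\pi(t_j-t_l)}{\pi(t_j-t_l)}\right)_{1\le j,l\le r},\qquad r\ge1.$$
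\end{thm}

They deduced it from a stronger statement, in which all dimensions are coupled as a \emph{virtual isometry} \cite{BNN}. We use this coupling throughout. It is defined in three steps.
\begin{enumerate}
\item Take independent vectors $x_n$, $n\ge1$, with $x_n$ distributed according to the uniform probability measure $\sigma_n$ on the unit sphere of $\CC^n$.
\item Let $R_n$ be the unitary matrix which sends the last basis vector $e_n$ to $x_n$ and for which $R_n-I$ has rank one. Almost surely, it exists and is unique.
\item Put $U_1=x_1$ and $U_n=R_n(U_{n-1}\oplus1)$ for $n\ge2$.
\end{enumerate}
Each $U_n$ is then Haar-distributed \cite{BHNY,BNN}. We discard the null event on which some $U_n$ has a multiple eigenvalue or the eigenvalue $1$. The zeros of $\xi_n$ are the eigenangles of $U_n$ multiplied by $n/2\pi$. They are real and simple, and we label them so that
$$\dots<y_{-1}^{(n)}<y_0^{(n)}<0<y_1^{(n)}<y_2^{(n)}<\dots,\qquad y_{k+n}^{(n)}=y_k^{(n)}+n.$$
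Our purpose is to give a simple proof of the strong statement.

\begin{thm}[Theorem 1.3 in \cite{CNN}]\label{thm:main}
Almost surely, the limit $y_k=\lim_n y_k^{(n)}$ exists for every $k\in\Z$, and $\xi_n$ converges uniformly on compact subsets of $\CC$ to
\begin{equation}\label{eq:product}
\xi_\infty(z)=e^{i\pi z}\left(1-\frac z{y_0}\right)\prod_{k\ge1}\left[\left(1-\frac z{y_k}\right)\left(1-\frac z{y_{-k}}\right)\right],
\end{equation}
where the product converges absolutely and locally uniformly. The points $(y_k)_{k\in\Z}$ form a sine-kernel process.
\end{thm}

Theorem \ref{thm:law} follows, because the zeros of \eqref{eq:product} are exactly the $y_k$.

In \cite{CNN}, the convergence of the $y_k^{(n)}$ is imported, with a polynomial rate, from Maples, Najnudel and Nikeghbali \cite{MNN}. It is combined with exponential tail bounds, for the argument of $Z_n$ and for the sine-kernel process, to control $y_k^{(n)}-k$ for all $k$ and $n$ at once. Other proofs of the convergence in law appear in \cite{AW,Sodin,CHNNR,NN}. Valk\'o and Vir\'ag \cite{VV} treat all circular $\beta$-ensembles, using random operators and a different coupling. The work closest to ours is that of Assiotis \cite{Assiotis} on corners of unitarily invariant Hermitian matrices. He derives the almost sure convergence of the characteristic polynomials from that of the rescaled eigenvalues, of their sum and of the sum of their squares. These inputs come from Borodin and Olshanski \cite{BO} and rest on the study of ergodic measures by Olshanski and Vershik \cite{OV}. To recognize the limit as a principal value product, one further needs the determination of two ergodic parameters in \cite{BO,Qiu}.

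The proof below uses none of these theorems. We first show that the functions converge, with no information on individual eigenvalues. It is then enough to identify the limit along one subsequence, which may depend on the outcome, and Fatou's lemma supplies one. No estimate valid simultaneously for all $n$ is needed.

The tools of the first step are classical, and we prove each of them in a few lines. The link between virtual isometries and Hermitian corners is in \cite{Neretin,BNN}. Passing to the limit in averages over $U(n)$ is Vershik's ergodic method \cite[\S3]{OV}. Lemma \ref{lem:formula} is a formula of Curry and Schoenberg \cite{CS} for B-splines, which they used to describe limits of splines. Its relevance to matrices, noticed by Okounkov, is explained in \cite[\S8]{OV}. Lemma \ref{lem:LP} belongs to the Laguerre--P\'olya theory; see \cite[Chapter III]{HW}. In the second step, a variance bound is applied on a polynomial grid, as in \cite{CHNNR}. Our contribution is to apply these tools directly to the characteristic polynomial and to conclude by the subsequence argument.

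Besides the Haar distribution of $U_n$, we quote one fact from random matrix theory, the determinantal form of Weyl's integration formula \cite[Chapter 3]{Meckes}. On any interval of length at most $n$, the points $y_k^{(n)}$ have correlation functions
\begin{equation}\label{eq:weyl}
\rho_r^{(n)}(t_1,\dots,t_r)=\det\big(K_n(t_j-t_l)\big)_{1\le j,l\le r},\qquad K_n(t)=\frac{\sin\pi t}{n\sin(\pi t/n)},\quad K_n(0)=1.
\end{equation}

Section \ref{sec:cayley} contains the martingale argument and Section \ref{sec:estimate} the choice of the subsequence. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:limit} records a by-product and a question.

\section{The characteristic polynomial of the Cayley transform}\label{sec:cayley}

Define
$$H_n=i\pi(U_n+I)(U_n-I)^{-1},\qquad P_n(z)=\det\left(I-\frac znH_n\right).$$
The matrix $H_n$ is Hermitian: an eigenvalue $e^{i\theta}$ of $U_n$ becomes the eigenvalue $\pi\cot(\theta/2)$ of $H_n$. Its law is invariant under unitary conjugation. The aim of this section is the following result.

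\begin{proposition}\label{prop:conv}
Almost surely, $P_n$ converges uniformly on compact subsets of $\CC$ to an entire function $P_\infty$.
\end{proposition}

We begin by expressing the coupling in terms of $H_n$.

\begin{lemma}\label{lem:corner}
For $n\ge2$, the upper left $(n-1)\times(n-1)$ corner of $H_n$ is $H_{n-1}$.
\end{lemma}

\begin{proof}
We have $H_n=i\pi(I-2A_n)$ with $A_n=(I-U_n)^{-1}$, so it suffices to treat $A_n$. Put $W=U_{n-1}\oplus1$. The range of $U_n-W=(R_n-I)W$ is spanned by $x_n-e_n=(U_n-I)e_n$. Hence the range of $A_n(U_n-W)$ is spanned by $e_n$, and
$$A_n(I-W)=I+A_n(U_n-W)$$
has the same first $n-1$ rows as $I$. Since $I-W=(I-U_{n-1})\oplus0$, the corner of $A_n$ is the inverse of $I-U_{n-1}$.
\end{proof}

In particular, all the matrices $H_n$ have the same upper left entry, which we call $h$. Let $\Gc_n$ be the $\sigma$-algebra generated by the spectra of $H_n,H_{n+1},\dots$. These $\sigma$-algebras decrease to $\Gc_\infty=\bigcap_n\Gc_n$. Let $\mu_n$ be the image of $\sigma_n$ under $v\mapsto v^*H_nv$. It is a probability measure on $\R$ which depends only on the spectrum of $H_n$.

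\begin{lemma}\label{lem:cond}
The conditional law of $h$ given $\Gc_n$ is $\mu_n$.
\end{lemma}

\begin{proof}
Let $m\ge n$, let $F$ be a bounded Borel function of the spectra of $H_n,\dots,H_m$, and let $g$ be a bounded Borel function on $\R$. By Lemma \ref{lem:corner}, both $F$ and $h$ are functions of $H_m$. Given a unit vector $v\in\CC^n$, choose $V\in U(n)$ with first column $v$, and replace $H_m$ by $(V\oplus I)^*H_m(V\oplus I)$. This preserves the law of $H_m$ and the spectra of its corners of sizes $n,\dots,m$, and it turns $h$ into $v^*H_nv$. Therefore
$$\E[F\,g(h)]=\E[F\,g(v^*H_nv)].$$
Integrating in $v$ gives $\E[F\,g(h)]=\E[F\int g\,d\mu_n]$. By the monotone class theorem, this extends to all bounded $\Gc_n$-measurable $F$.
\end{proof}

The next identity shows that $1/P_n(it)$ is the conditional expectation of a variable of modulus at most one.

\begin{lemma}\label{lem:formula}
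For all $t\in\R$,
$$\frac1{P_n(it)}=\int_\R\left(1-\frac{itx}n\right)^{-n}d\mu_n(x).$$
\end{lemma}

\begin{proof}
Let $B=I-itH_n/n$, so that $\Re(w^*Bw)=|w|^2$. We integrate $e^{-w^*Bw}$ over $w\in\CC^n$, once in an orthonormal eigenbasis of $H_n$ and once in polar coordinates:
$$\frac{\pi^n}{\det B}=\frac{2\pi^n}{(n-1)!}\int\!\!\int_0^\infty e^{-r^2v^*Bv}\,r^{2n-1}\,dr\,d\sigma_n(v)=\pi^n\int(v^*Bv)^{-n}\,d\sigma_n(v).$$
Here $\det B=P_n(it)$ and $v^*Bv=1-it\,v^*H_nv/n$.
\end{proof}

To leave the imaginary axis, we use the fact that the zeros are real.

\begin{lemma}\label{lem:LP}
Let $Q_n$ be polynomials with only real zeros and with $Q_n(0)=1$. If $Q_n(it)$ converges uniformly for $t\in[0,\delta]$, for some $\delta>0$, then $Q_n$ converges uniformly on compact subsets of $\CC$.
\end{lemma}

\begin{proof}
The limit is continuous and equals $1$ at $t=0$. After decreasing $\delta$ and dropping finitely many $n$, we may assume that $|Q_n(it)-1|<1$ on $[0,\delta]$. Write $Q_n(z)=\prod_j(1-a_jz)$, with real $a_j$ depending on $n$. Then
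$$1+\delta^2\sum_ja_j^2\le|Q_n(i\delta)|^2\le4.$$
The function $-\sum_j\arctan(ta_j)$ is a continuous argument of $Q_n(it)$ which vanishes at $0$. Since $\Re Q_n(it)>0$, it stays in $(-\pi/2,\pi/2)$ for $t\in[0,\delta]$. From $|x-\arctan x|\le x^2$ we get $\delta|\sum_ja_j|\le\pi/2+3$. Consequently,
$$|Q_n(z)|^2=\prod_j\big(1-2a_j\Re z+a_j^2|z|^2\big)\le\exp\Big(2|z|\,\Big|\sum_ja_j\Big|+|z|^2\sum_ja_j^2\Big)$$
is bounded on compact sets, uniformly in $n$. Vitali's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Let $\mu$ be a regular conditional law of $h$ given $\Gc_\infty$. Apply the backward martingale theorem to the indicators of $\{h\le q\}$. By Lemma \ref{lem:cond}, almost surely, $\mu_n((-\infty,q])\to\mu((-\infty,q])$ for all rational $q$. Thus $\mu_n\to\mu$ weakly. In particular, $(\mu_n)$ is tight, and the characteristic functions converge locally uniformly.

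The difference $(1-itx/n)^{-n}-e^{itx}$ is bounded by $2$ and tends to $0$ locally uniformly in $(t,x)\in\R^2$. Lemma \ref{lem:formula} therefore gives
\begin{equation}\label{eq:fourier}
\frac1{P_n(it)}\longrightarrow\int_\R e^{itx}\,d\mu(x),
\end{equation}
locally uniformly in $t$. The right-hand side is continuous and equals $1$ at $t=0$, so $P_n(it)$ converges uniformly on some interval $[0,\delta]$. We conclude by Lemma \ref{lem:LP}.
\end{proof}

\section{A rough estimate for the eigenangles along a subsequence}\label{sec:estimate}

The following bound is all that we need to identify $P_\infty$.

\begin{proposition}\label{prop:rough}
Almost surely, there are a finite constant $C$ and an infinite set $S$ of positive integers, both random, such that
$$|y_k^{(n)}-k|\le C(1+|k|)^{3/4}\qquad\text{for all }n\in S,\ k\in\Z.$$
\end{proposition}

\begin{proof}
Let $N_n(t)=\max\{k:y_k^{(n)}\le t\}$ and $D_n(t)=N_n(t)-t$. Then $M=|N_n(t)|$ counts the points between $0$ and $t$. For $|t|\le n$, formula \eqref{eq:weyl} gives $\E M=|t|$ and $\E[M(M-1)]\le t^2$, because $\rho_1^{(n)}=1$ and $\rho_2^{(n)}\le1$. Hence
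$$\E[D_n(t)^2]=\operatorname{Var}M\le|t|.$$
Since $D_n$ is $n$-periodic, the bound $\E[D_n(t)^2]\le|t|$ holds for all real $t$. The variables
$$T_n=\sum_{j\ge1}\frac{D_n(j^4)^2+D_n(-j^4)^2}{j^6}$$
thus satisfy $\E T_n\le2\sum_jj^{-2}$. By Fatou's lemma, $\liminf_nT_n$ is almost surely finite. Choose $L>0$ such that $S=\{n:T_n\le L^2\}$ is infinite.

For $n\in S$ and all $j\ge0$, we have $|D_n(\pm j^4)|\le Lj^3$. If $j\ge1$ and $(j-1)^4\le|t|\le j^4$, the monotonicity of $N_n$ gives
$$|D_n(t)|\le(L+4)j^3\le C_1(1+|t|)^{3/4},\qquad C_1=8(L+4).$$
Taking $t=y_k^{(n)}$, we see that $d=|y_k^{(n)}-k|$ satisfies $d\le C_1(1+|k|+d)^{3/4}$. If $d\le1+|k|$, this yields $d\le2C_1(1+|k|)^{3/4}$. Otherwise it yields $d\le(2C_1)^4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first relate $P_n$ to $\xi_n$ and to its zeros. Define an odd function $c_n$ on $\R\setminus\{0\}$ by
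$$c_n(y)=\frac\pi n\cot\frac{\pi y}n\quad\text{for }|y|\le\frac n2,\qquad c_n(y)=0\quad\text{for }|y|>\frac n2.$$
It is continuous, and it tends to $1/y$ locally uniformly as $n\to\infty$. The inequalities $\cot u\le1/u$ and $\sin u\ge2u/\pi$ on $(0,\pi/2]$ give
\begin{equation}\label{eq:cn}
|c_n(y)|\le\frac1{|y|},\qquad|c_n'(y)|\le\frac{\pi^2}{4y^2}\quad(|y|\ne n/2).
\end{equation}

\begin{proposition}\label{prop:link}
For $|z|<n/2$,
$$P_n(z)=\prod_{k\in\Z}\big(1-z\,c_n(y_k^{(n)})\big),\qquad\xi_n(z)=e^{i\pi z}\cos^n\Big(\frac{\pi z}n\Big)\,P_n\Big(\frac n\pi\tan\frac{\pi z}n\Big).$$
\end{proposition}

\begin{proof}
The eigenvalues of $H_n/n$ are the numbers $c_n(y_k^{(n)})$ with $y_k^{(n)}\in(-n/2,n/2]$, and the other factors equal $1$. This proves the first formula. For the second, put $u=\pi z/n$ and multiply the identities
$$\frac{e^{2iu}-e^{i\theta}}{1-e^{i\theta}}=e^{iu}\,\frac{\sin(\theta/2-u)}{\sin(\theta/2)}=e^{iu}\cos u\,\big(1-\tan u\,\cot(\theta/2)\big)$$
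over the eigenvalues $e^{i\theta}$ of $U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an outcome for which Propositions \ref{prop:conv} and \ref{prop:rough} hold. Locally uniformly, $\cos^n(\pi z/n)\to1$ and $(n/\pi)\tan(\pi z/n)\to z$. By Proposition \ref{prop:link}, the whole sequence $\xi_n$ converges locally uniformly to
$$\xi_\infty(z):=e^{i\pi z}P_\infty(z).$$

\medskip\noindent\emph{The product formula.}
By Proposition \ref{prop:rough} and a diagonal extraction, there is an infinite set $S'\subset S$ along which each $y_k^{(n)}$ has a finite limit $y_k$. The sequence $(y_k)$ is nondecreasing. We have $\xi_\infty(y_k)=0$ and $\xi_\infty(0)=1$, so $y_0<0<y_1$. Hence
$$a_k^{(n)}:=c_n(y_k^{(n)})\longrightarrow\frac1{y_k}\qquad\text{along }S'.$$
For $k$ large, uniformly in $n\in S'$, the numbers $y_k^{(n)}$ and $-y_{-k}^{(n)}$ are at least $k/2$ and differ by $O(k^{3/4})$. Since $c_n$ is odd, \eqref{eq:cn} gives
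$$a_k^{(n)}+a_{-k}^{(n)}=O(k^{-5/4}),\qquad a_k^{(n)}a_{-k}^{(n)}=O(k^{-2}).$$
Thus, uniformly for $n\in S'$ and for $z$ in a compact set,
$$\big(1-za_k^{(n)}\big)\big(1-za_{-k}^{(n)}\big)=1+O(k^{-5/4}).$$
The limiting factors obey the same bound, so the product in \eqref{eq:product} converges absolutely and locally uniformly. By dominated convergence, we may let $n\to\infty$ along $S'$ factor by factor in
$$P_n(z)=\big(1-za_0^{(n)}\big)\prod_{k\ge1}\Big[\big(1-za_k^{(n)}\big)\big(1-za_{-k}^{(n)}\big)\Big].$$
This proves \eqref{eq:product}. In particular, the zeros of $\xi_\infty$, with multiplicity, are exactly the $y_k$.

\medskip\noindent\emph{Convergence of the eigenangles.}
Let $t>0$ with $\xi_\infty(t)\ne0$. The circle with diameter $[0,t]$ contains no zero of $\xi_\infty$. By Hurwitz's theorem, $\xi_n$ and $\xi_\infty$ have the same number of zeros in $(0,t)$ for all large $n$. For $k\ge1$ and such $n$, we therefore have $y_k^{(n)}<t$ if and only if $y_k<t$. Choosing $t$ close to $y_k$ on either side shows that $y_k^{(n)}\to y_k$ along the whole sequence. The indices $k\le0$ are treated with $t<0$. In particular, the $y_k$ do not depend on the extraction, and they are random variables.

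\medskip\noindent\emph{The law of the zeros.}
Let $f$ be a continuous function on $\R^r$ supported in $[-A,A]^r$. Put
$$X_n=\sum_{k_1,\dots,k_r\text{ distinct}}f\big(y_{k_1}^{(n)},\dots,y_{k_r}^{(n)}\big),$$
and define $X$ in the same way from the $y_k$. Almost surely, there is an index $k$ with $y_{-k}<-A$ and $y_k>A$. For large $n$, only the indices between $-k$ and $k$ contribute to $X_n$, so $X_n\to X$.

Moreover, $|X_n|\le\|f\|_\infty M_n^r$, where $M_n$ counts the $y_k^{(n)}$ in $[-A,A]$. Since $|K_n|\le1$, formula \eqref{eq:weyl} bounds the $p$-th factorial moment of $M_n$ by $p!\,(2A)^p$, for all $p\ge1$ and $n>2A$. Hence $(X_n)$ is bounded in $L^2$, and
$$\E X=\lim_n\E X_n=\lim_n\int f\rho_r^{(n)}=\int f\rho_r,$$
because $K_n(t)\to\sin(\pi t)/(\pi t)$. The $y_k$ thus have correlation functions $\rho_r$. They are almost surely distinct, since their second correlation measure gives no mass to the diagonal.
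\end{proof}

\section{A property of the limiting function}\label{sec:limit}

The proof shows that $1/P_\infty(it)$ is the characteristic function of a random probability measure whose mean is a Cauchy law.

\begin{proposition}
For every $t\in\R$,
$$\frac{e^{-\pi t}}{\xi_\infty(it)}=\E\big[e^{ith}\mid\Gc_\infty\big]\quad\text{almost surely},\qquad\E\left[\frac1{\xi_\infty(it)}\right]=e^{\pi(t-|t|)}.$$
\end{proposition}

\begin{proof}
The first identity is \eqref{eq:fourier}. For the second, note that $h=H_1=\pi\cot(\theta/2)$ with $\theta$ uniform on $(0,2\pi)$, so that $\E e^{ith}=e^{-\pi|t|}$.
\end{proof}

The first identity corresponds to the formula of \cite{OV} for a diagonal entry under an ergodic measure. The second is a special case of the ratio formulas in \cite{CNN17}.

Our argument is qualitative. It does not recover the rate of \cite{MNN}, nor the logarithmic bound on $y_k^{(n)}-k$ which \cite{CNN} establishes as an intermediate step. This suggests a final problem.

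\begin{question}
Can variance bounds for the backward martingale $(\mu_n)$ be used to obtain the optimal almost sure rate in Theorem \ref{thm:main}?
\end{question}

\end{document}
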